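# Entire solutions of Fisher–KPP equations with a localized patch, and the critical speeds of transition fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the entire solutions of Fisher–KPP equations in $\mathbb R^N$ whose growth rate equals 1 outside a bounded patch with principal eigenvalue $\Lambda>1$. The patch may be at rest or move at any speed below 2. In dimension one we deduce that the set of speeds of transition fronts is $[2,\Lambda/\sqrt{\Lambda-1})$ if $\Lambda<2$, and that there is no front if $\Lambda\ge2$. This settles both endpoint problems left open by Nolen, Roquejoffre, Ryzhik and Zlatoš. We also prove the conjectures of Hamel and Rossi on transition fronts in homogeneous media.

## 1. Introduction

### 1.1 The problem and previous results

Nolen, Roquejoffre, Ryzhik and Zlatoš [NRRZ] studied
$$u_t=u_{xx}+f(x,u),\qquad (t,x)\in\mathbb R^2,\tag{1}$$
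where $f$ is Lipschitz, $f(x,0)=f(x,1)=0$, and for some $M,\delta>0$,
$$f(x,s)>0,\qquad a(x)s-Ms^{1+\delta}\le f(x,s)\le a(x)s\qquad(0<s<1).\tag{2}$$
Throughout, $a$ is bounded, $\inf a>0$, and $a=1$ outside a closed ball $K$. Put
$$\Lambda=\sup\operatorname{spec}(\Delta+a),\qquad \kappa=\sqrt{\Lambda-1},\qquad c^*=\Lambda/\kappa\quad(\text{if }\Lambda>1).$$

A *transition front* is an entire solution $0<u<1$ for which there is a function $X(t)$ such that $u(t,X(t)+x)$ tends to 1 as $x\to-\infty$ and to 0 as $x\to+\infty$, uniformly in $t$. It has *global mean speed* $c$ if $(X(t)-X(s))/(t-s)\to c$ as $t-s\to\infty$. An entire solution $0<u<1$ is *bump-like* if $u(t,\cdot)\in L^1$ for all $t$.

The following is proved in [NRRZ].

- If $\Lambda>2$ and $a\ge1$, there is no transition front. If also $f$ is linear near $s=0$, the entire solution $0<u<1$ is unique up to time shifts.
- If $1<\Lambda<2$, there are fronts of every speed $c\in(2,c^*)$.
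- There is no front of speed $c>c^*$, provided that $f=a(x)g(s)$, $g$ is linear near 0, $a\ge 1$ is even, and $\partial_{xx}+a$ has only one eigenvalue above 1.

Existence at the speeds $2$ and $c^*$ is left open there as "a delicate issue", and the case $\Lambda=2$ is not covered. Zlatoš's construction for general media [Z] also excludes the minimal-speed case. For a lattice analogue, with a different definition of front, Van Vleck and Zhang [VZ] state existence on a closed interval of speeds.

Classification results are known for homogeneous, concave $C^2$ reactions. Hamel and Nadirashvili [HN] built entire solutions from measures and conjectured that these are dense among all entire solutions. Guo, Wang and Zhou [GWZ] recently proved this. They also represent the critical solutions by measures on the sphere, and decompose every solution into a critical part and an increasing limit of noncritical ones.

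### 1.2 Results

**Theorem 1.** *Assume (2) and $\Lambda>1$.*

*(a) If $\Lambda\ge2$, then (1) has no transition front. If $\Lambda<2$, then for every transition front $\lim_{t\to-\infty}X(t)/t$ exists and lies in $[2,c^*)$. In particular, no front has global mean speed $c^*$ or larger.*

*For the remaining parts, assume that $\inf_xf(x,s)>0$ for each $s\in(0,1)$.*

*(b) If $\Lambda<2$, there is a transition front with $X(t)=2t$. Hence, with [NRRZ], the set of global mean speeds is exactly $[2,c^*)$.*

*(c) Suppose also that $a-Ms^\delta\le\partial_sf\le a$. Then the front of each global mean speed is unique up to time shifts. So is the bump-like solution, and for $\Lambda\ge2$ it is the only entire solution with $0<u<1$.*

Parts (a) and (c) follow from a classification in all dimensions. Fix $v\in\mathbb R^N$ and consider
$$u_t=\Delta u+f(t,x,u),\qquad 0\le u\le1,$$
where $f$ is measurable in $(t,x)$, Lipschitz in $s\in[0,1]$, and
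$$f(t,x,0)=0\ge f(t,x,1),\qquad a(x-vt)-Ms^\delta\le\partial_sf\le a(x-vt).\tag{H}$$
No concavity is assumed. Let $\mathcal E(f)$ be the set of entire solutions with $\inf u=0$. If $\inf_{t,x}f(t,x,s)>0$ for $0<s<1$, comparison with an ODE shows that $\mathcal E(f)$ contains every entire solution other than 1.

Let $D$ be the closed unit ball. Let $\rho$ be its principal Dirichlet eigenfunction, with $-\Delta\rho=j\rho$ and $\rho(0)=1$, extended by zero. Let $G_t$ be the heat kernel. Let $\mathcal M$ be the set of finite nonnegative measures on $D$, with the weak topology, and write $|\nu|=\nu(D)$. Put
$$e_p(t,x)=e^{(1+|p|^2)t-p\cdot x},\qquad H_\nu=\int e_p\,d\nu(p).$$

**Theorem 2 (no patch).** *Assume (H) with $a\equiv1$. There is an order-preserving homeomorphism $\nu\mapsto w_\nu$ from $\mathcal M$ onto $\mathcal E(f)$, the latter with locally uniform convergence. Its inverse is given by*
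$$\int\varphi\,d\nu=\lim_{T\to\infty}\int(\rho\varphi)\Big(\frac{-x}{2T}\Big)\,e^TG_T(x)\,w_\nu(-T,x)\,dx,\qquad\varphi\in C(D).\tag{3}$$
*We have $w_0=0$, and for $\nu\ne0$, with $C=C(N,M,\delta)$,*
$$C^{-1}\min\{1,H_\nu\}\le w_\nu\le CH_\nu\log(2+1/H_\nu).\tag{4}$$
*If $\mu$ has compact support in the open ball, then*
$$w_{\nu+\mu}\le w_\nu+H_{\mu/\rho}.\tag{5}$$

For homogeneous concave $f$, this overlaps with [GWZ]. Here $f$ need not be concave and may depend arbitrarily on $(t,x)$. We need this freedom, and the bound (4), for Theorem 1.

Now let $\Lambda>1$, and let $\psi>0$ satisfy $\Delta\psi+a\psi=\Lambda\psi$ and $\|\psi\|_2=1$. With $y=x-vt$, set
$$\omega=\Lambda-\tfrac{|v|^2}4,\qquad \Psi(t,x)=e^{\omega t-v\cdot y/2}\psi(y),\qquad \hat u(t,y)=e^{-\omega t+v\cdot y/2}u(t,x).$$
The reaction $f_0=f/a(x-vt)$ satisfies (H) with growth rate 1. Let $w_\nu$ denote its entire solutions given by Theorem 2.

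**Theorem 3 (with a patch).** *Assume (H), $\Lambda>1$ and $\omega>0$. The entire solutions with $u(t,vt)\to0$ as $t\to-\infty$ are in bijection with the pairs $(\nu,b)\in\mathcal M\times[0,\infty)$ such that*
$$\int_{-\infty}^0e^{-\omega t}w_\nu(t,vt)\,dt<\infty.\tag{6}$$
*The solution attached to $(\nu,b)$ is characterized by*
$$|u-w_\nu|\le C_u\Psi,\qquad \hat u(t)-\hat w_\nu(t)\to b\psi\ \text{ in }L^2\text{ as }t\to-\infty.\tag{7}$$
*If $|v|<2$, these solutions form all of $\mathcal E(f)$. Condition (6) implies*
$$\int\frac{d\nu(p)}{(|p-v/2|^2-\kappa^2)_+}<\infty\qquad(\text{with }1/0=\infty).\tag{8}$$
*It is equivalent to (8) if $v=0$, if $N=1$, or if the spheres $|p|=1$ and $|p-v/2|=\kappa$ are disjoint.*

For $|v|\ge2$ we make no claim about solutions that do not vanish at the patch as $t\to-\infty$.

The last result proves the conjectures stated in the introduction of Hamel and Rossi [HR], who treated solutions that are strictly supercritical as $t\to-\infty$. Write $c(p)=p+1/p$, so that $c^*=c(\kappa)$.

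**Corollary 4.** *Let $N=1$, and let $f=f(s)$ satisfy (H) with $a\equiv1$, $f(1)=0$ and $f>0$ on $(0,1)$. Let $0<u<1$ be entire. Then $\lambda=-\lim_{x\to+\infty}x^{-1}\log u(0,x)$ exists in $[0,1]$, and $u$ is a transition front if and only if $\lambda>0$. In that case the limits $c_\pm=\lim_{t\to\pm\infty}X(t)/t$ exist, and*
$$2\le c_-=\sup\Big\{c:\lim_{t\to-\infty}\max_{|x|\le c|t|}u(t,x)=0\Big\}\le c_+=c(\lambda).$$
*For a suitable choice of $X$, the profile $u(t,X(t)+\cdot)$ converges in $C^2(\mathbb R)$ to a travelling wave profile of speed $c_\pm$ as $t\to\pm\infty$. Every front with a global mean speed, including the speed 2, is a travelling wave.*

### 1.3 Method

The moving patch and its gauge come from the work of Giletti, Girardin and Matano on nonlocal pulling [GGM]. A bounded patch far ahead of a front acts on it through the gauged eigenfunction $\Psi$. The outcome depends on whether the tail $e_p$, seen from the patch, grows faster or slower than $e^{\omega t}$, that is, on the sign of $|p-v/2|^2-\kappa^2$. They use this to compute spreading speeds for the Cauchy problem. For $v=0$ the same threshold appears in [NRRZ].

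We work backward in time and, instead of a comparison of rates, use an identity for the amplitude of $\Psi$. That amplitude accumulates everything the tail has fed into the patch since $t=-\infty$. It must be finite, which gives (6) and decides the equality cases.

For Theorem 2, Appell's transform [W] turns $t\to-\infty$ into an initial trace problem for a heat equation with absorption, in the spirit of [MV]. The absorption acts as a Dirichlet condition on $\partial D$. Replacing a KPP nonlinearity by a Dirichlet condition is familiar from [HNRR].

## 2. Moving subsolutions

Solutions lie locally in $W^{1,2}_q$ for all $q<\infty$, and differential inequalities hold in the sense of distributions. We freely use comparison, Kato's inequality and interior compactness.

Since $f/s$ is bounded, the parabolic Harnack inequality gives, for entire solutions,
$$u(t,x)\le C_R\,u(t+\tau,x')\qquad(1\le\tau\le2,\ |x-x'|\le R).$$
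Following this by the heat kernel for unit time gives
$$u(t+2,x')\ge C^{-1}e^{-|x-x'|^2/4}u(t,x).\tag{9}$$
For $\ell\in\mathbb R^N$ and $y=x-\ell t$ we have the gauge identity
$$(\partial_t-\Delta_x)\big(e^{-\ell\cdot y/2-|\ell|^2t/4}g(t,y)\big)=e^{-\ell\cdot y/2-|\ell|^2t/4}(\partial_t-\Delta_y)g.\tag{10}$$

**Lemma 5.** *Let $u$ be an entire solution under (H).*

*(a) Let $0<r<1-|\ell|^2/4$. There are $R,C$, independent of $u$, with the following property. If $T\ge1$ and the growth rate equals 1 on $\{(t+\tau,x'):0\le\tau\le T,\ |x'-x-\ell\tau|\le R\}$, then*
$$u(t+T,x+\ell T)\ge C^{-1}\min\{1,e^{rT}u(t,x)\}.$$

*(b) If $a\equiv1$, $T\ge3$ and $|\ell|\le3$, then, with $k=1+N/2+1/\delta$,*
$$u(t+T,x+\ell T)\ge C^{-1}T^{-k}\min\{1,e^{(1-|\ell|^2/4)T}u(t,x)\}.$$

*(c) If $|v|<2$ and $\inf u=0$, then $u(t,vt)\to0$ as $t\to-\infty$.*

*Proof.* In (a) and (b), translate the starting point to the origin.

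(a) As in [GGM], use a truncated eigenfunction:
$$Q=\alpha e^{rt-\ell\cdot y/2}\rho(y/R),\qquad y=x-\ell t.$$
For large $R$, (10) gives $Q_t-\Delta Q\le(1-\varepsilon)Q$ with $\varepsilon>0$. Take $\alpha=C^{-1}\min\{u(0,0),e^{-rT}\}$. Then $Q\le1$ and $MQ^\delta\le\varepsilon$ for $t\le T$, so $Q$ is a subsolution. By Harnack, $Q\le u$ at $t=1$. Compare up to $t=T$.

(b) Write $\ell=|\ell|e$ with $|e|=1$. Put $r=1-|\ell|^2/4$ and $y=x-\ell t+e$. For $2\le t\le T$ let
$$Q=\alpha e^{(r-1/T)t-\ell\cdot y/2}\,(y\cdot e)_+\,(t-\tfrac32)^{-1-N/2}e^{-|y|^2/(4t-6)}.$$
By (10), $Q_t-\Delta Q\le(1-1/T)Q$. Also $Q\le C\alpha\max\{1,e^{rT}\}$. Take $\alpha=C^{-1}T^{-1/\delta}\min\{u(0,0),e^{-rT}\}$. Then $Q\le 1$ and $MQ^\delta\le1/T$, so $Q$ is a subsolution. By (9), $Q\le u$ at $t=2$. Evaluate at $t=T$, $y=e$.

(c) Suppose $u(t_n,vt_n)\ge\varepsilon$ with $t_n\to-\infty$. Harnack and (a), with $\ell=v$, give $u(t,vt+y)\ge C^{-1}$ for all $t$ and all large $|y|$. Harnack extends a positive lower bound to the remaining $y$, so $\inf u>0$. ∎

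Part (a) uses only $|f|\le Cs$ and $f\ge as-Ms^{1+\delta}$, so it also holds under (2).

## 3. Proof of Theorem 2

Here $a\equiv1$, and we may take $v=0$. Constants $C$ depend only on $N,M,\delta$.

### Step 1. The Appell transform

For $t=-T<0$ put $\sigma=1/(4T)$, $p=-x/(2T)$, and
$$U(\sigma,p)=\Gamma(\sigma,p)u(t,x),\qquad\Gamma=(4\pi\sigma)^{-N/2}e^{(1-|p|^2)/(4\sigma)}.$$
Then $\Gamma\,dp=e^TG_T(x)\,dx$, and the transform of $e_{p'}$ is $G_\sigma(p-p')$. A direct computation gives
$$U_\sigma-\Delta U=-qU,\qquad 0\le q\le Mu^\delta/(4\sigma^2).$$
Since $u=U/\Gamma$, for $\sigma\le1/4$ we have the implication
$$U\le L\sigma^{-k'}\quad\Longrightarrow\quad q\le C_{L,k'}\ \text{ where }1-|p|^2\ge\tfrac12\sigma^{3/4}.\tag{11}$$

### Step 2. A polynomial bound

*There are $k',\varepsilon_0>0$ such that every $u\in\mathcal E(f)$ satisfies $U\le C_u\sigma^{-k'}$ for $\sigma\le1/4$. The constant $C_u$ is independent of $u$ when $u(0,0)<\varepsilon_0$.*

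Let $\varepsilon_0$ be the constant $C^{-1}$ of Lemma 5(a) for $\ell=0$ and $r=1/2$. By Lemma 5(c), $u(t_0,0)<\varepsilon_0$ for some $t_0\le0$; take $t_0=0$ when possible. Then $u(-S,0)\le e^{-(S+t_0)/2}$ for $S\ge1-t_0$.

Let $T$ be large, depending on $t_0$, and let $|x|\le2T$. Put $S=(2k+2)\log T$ and $T'=T-S$. Then $u(-S,0)\le e^{-t_0/2}T^{-k-1}$. Lemma 5(b), applied from $(-T,x)$ to $(-S,0)$, therefore forces
$$u(-T,x)e^{T'-|x|^2/(4T')}\le1.$$
Hence $u(-T,x)e^{T-|x|^2/(4T)}\le e^{3S}=T^{6k+6}$. For bounded $T$, or for $|x|>2T$, use $u\le1$.

### Step 3. The Dirichlet semigroup

Let $P^r_\tau$ be the Dirichlet heat semigroup of the ball of radius $r\in[1/2,2]$. Inputs are restricted to the ball and outputs are extended by zero. Write $P=P^1$. Then
$$|P^r_\tau\rho-\rho|\le C(|r-1|+\tau),\qquad P^r_\tau1\le C\tau^{-1/2}\rho(\cdot/r).\tag{12}$$
The first bound holds because $\rho(\cdot/r)$ is an eigenfunction and is within $C|r-1|$ of $\rho$. The second follows by comparison with a half-space, since $\rho$ is comparable to $(1-|p|)_+$.

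By boundary regularity and Hopf's lemma, the kernel ratio $P_\sigma(p,p')/\rho(p')$ extends continuously to $D\times D$. Define
$$V_\nu(\sigma,p)=\int\frac{P_\sigma(p,p')}{\rho(p')}\,d\nu(p').$$
For fixed $\sigma>0$, this is continuous in $\nu\in\mathcal M$, uniformly in $p$. Also $P_\tau V_\nu(\sigma)=V_\nu(\sigma+\tau)$. From (12) and heat kernel smoothing,
$$\int\rho V_\nu\le|\nu|,\qquad\int V_\nu\le C|\nu|\sigma^{-1/2},\qquad V_\nu\le C|\nu|\sigma^{-(N+1)/2}.\tag{13}$$
For smooth $\varphi$, we have in $D$
$$|P_\sigma(\rho\varphi)-\rho\varphi|\le\int_0^\sigma P_\tau|\Delta(\rho\varphi)|\,d\tau\le C_\varphi\sqrt\sigma\,\rho.$$
Therefore $\rho V_\nu(\sigma)\,dp\to\nu$ weakly as $\sigma\to0$.

Write $\|Z\|_\rho=\int\rho|Z|$. The semigroup $P$ is a contraction for this seminorm.

### Step 4. Subcaloric functions below $\Gamma$

Call $Z$ *dominated* if $Z_\sigma\le\Delta Z$ and $0\le Z\le\Gamma$. Put
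$$m(s)=\int Z(s),\qquad I(s)=\int\rho Z(s).$$
The function $m$ is nonincreasing.

Let $A\ge0$, $0<\tau\le s\le1/4$ and $As\le1/2$. Put $\eta=\eta_s=As+s^{3/4}$. For $\sigma\in[s,2s]$ and $|p|\ge1$ we have $\Gamma\le Cs^{-N/2}e^{-(|p|-1)/(4s)}$. Use this bound outside the ball of radius $1+\eta$, and the maximum principle inside it. This gives
$$Z(s+\tau)\le P^{1+\eta}_\tau Z(s)+R,\qquad R\ge0,\quad\|R\|_1\le Ce^{-A/4}s.\tag{14}$$
By (12) and the symmetry of the semigroup,
$$\begin{aligned}I(2s)&\le I(s)+C_1\eta_sm(s)+Ce^{-A/4}s,\\ m(2s)&\le Cs^{-1/2}\big(I(s)+\eta_sm(s)\big)+Ce^{-A/4}s,\end{aligned}\tag{15}$$
where we take $C_1\ge1$. Thus $Y(s)=I(s)+C_1\eta_sm(s)$ satisfies
$$Y(2s)\le(1+C\eta_ss^{-1/2})Y(s)+Ce^{-A/4}s.$$

Now let $A\ge2$. The sum of $\eta_ss^{-1/2}=As^{1/2}+s^{1/4}$ along any doubling sequence in $(0,A^{-2}]$ is bounded independently of $A$. Iterate, and then use (15) and the monotonicity of $m$:
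$$m(\sigma)\le C\sigma^{-1/2}\big(I(s)+\eta_sm(s)+e^{-A/4}\big)\qquad(2s\le\sigma\le A^{-2}).\tag{16}$$
In particular, if $m(s)=O(s^{-1/2})$ and $I(s)\to\varepsilon$ as $s\to0$, then
$$m(A^{-2})\le CA(\varepsilon+e^{-A/4})\qquad\text{for all }A\ge2.\tag{17}$$
If $\varepsilon=0$, letting $A\to\infty$ gives $Z\equiv0$.

### Step 5. The mass bound

Let $u\in\mathcal E(f)$ and $Z=U$. We show that $m(s)=O(s^{-1/2})$.

For $\sigma\le1/4$ put
$$d=1-|p|^2-\sigma^{3/4},\qquad h=e^{\beta\sigma^{1/4}}(d_++d_+^{3/2}).$$
By Step 2 and (11), $q$ is bounded on $\{d>0\}$. On this set,
$$e^{-\beta\sigma^{1/4}}(h_\sigma+\Delta h-qh)\ge\tfrac\beta4\sigma^{-3/4}d+3|p|^2d^{-1/2}-C_2\sigma^{-1/4},$$
where $C_2\ge2$ depends on $C_u$.

Choose $\beta=4C_2^3$. If $d\le\sqrt\sigma/C_2^2$, then $|p|^2\ge1/3$, and the second term dominates the third. Otherwise the first term does. The kink at $d=0$ adds a nonnegative measure to $\Delta h$. Hence $\int Uh$ is nondecreasing in $\sigma$.

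The value $\sigma=1/4$ corresponds to $t=-1$, and there Harnack bounds $\int Uh$ by $C'_uu(0,0)$. Since $\rho\le C(h+\sigma^{3/4})$, we obtain
$$I(s)\le C'_uu(0,0)+Cs^{3/4}m(s).\tag{18}$$
The constant $C'_u$ is independent of $u$ when $u(0,0)<\varepsilon_0$.

Now (15) with $A=0$ gives
$$m(2s)\le C''_us^{-1/2}+Cs^{1/4}m(s).$$
By Step 2 and $U\le\Gamma$, $m(s)$ is bounded by some power of $1/s$. Each use of the last inequality lowers that power by $1/4$, until it reaches $1/2$. This proves the claim, and (18) then shows that $I$ is bounded.

### Step 6. The trace

Suppose that the transform of a solution satisfies $U\le L\sigma^{-k'}$ and $m(\sigma)\le L\sigma^{-1/2}$ on $[s_0,1/4]$. We claim that
$$\|U(\sigma)-P_{\sigma-s}U(s)\|_\rho\le C_{L,k'}\,\sigma^{1/4}\qquad(s_0\le s<\sigma\le1/4).\tag{19}$$

First let $\sigma=s+\tau$ with $\tau\le s$, and put $\eta=s^{3/4}$. By (11), (14) and domain monotonicity, both $U(s+\tau)$ and $P_\tau U(s)$ lie between
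$$e^{-C_{L,k'}\tau}P^{1-\eta}_\tau U(s)\qquad\text{and}\qquad P^{1+\eta}_\tau U(s)+R.$$
By (12), the $\rho$-integral of the gap is $O(\eta m(s)+s)=O(s^{1/4})$. Summing over the steps $s,2s,4s,\dots,\sigma$ and using contractivity proves (19).

For $u\in\mathcal E(f)$, choose $s_n\to0$ such that $\rho U(s_n)\,dp$ converges weakly, say to $\nu$. Passing to the limit in (19) gives
$$\|U(\sigma)-V_\nu(\sigma)\|_\rho=O(\sigma^{1/4}).\tag{20}$$
By Step 3, $\rho U(\sigma)\,dp\to\nu$ as $\sigma\to0$. This is (3). We call $\nu$ the *trace* of $u$.

Taking $A=2$ and $s\to0$ in (16) gives $m(\sigma)\le C(1+|\nu|)\sigma^{-1/2}$. Hence
$$U(\sigma)\le G_{\sigma/2}*U(\sigma/2)\le C(1+|\nu|)\sigma^{-(N+1)/2}.\tag{21}$$
So the constant in (20) is uniform over traces of bounded mass.

### Step 7. Comparison and pointwise bounds

Let $u_1,u_2$ have traces satisfying $\nu_1\le\nu_2+\mu$, where $\mu\ge0$ has compact support in the open ball. Since $\partial_sf\le1$, Kato's inequality shows that
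$$Z=\big(U_1-U_2-G_\sigma*(\mu/\rho)\big)_+$$
is dominated. Its mass is $O(\sigma^{-1/2})$. By (20) and $V_\mu\le G_\sigma*(\mu/\rho)$, we have $\|Z(\sigma)\|_\rho\to0$. Step 4 gives $Z=0$.

Thus $u_1\le u_2+H_{\mu/\rho}$ for $t<0$, and then for all $t$ by comparison. This proves that the trace determines the solution, that order is preserved, and that (5) holds.

Next, the translate $u(\cdot+t_0,\cdot+x_0)$ solves an equation satisfying (H) with the same constants. We claim that
$$\text{the trace of }u(\cdot+t_0,\cdot+x_0)\text{ is }e_p(t_0,x_0)\,d\nu(p).\tag{22}$$
In (3), with $\varphi$ smooth, substitute $T'=T-t_0$, $x'=x+x_0$ and $p'=-x'/(2T')$. For bounded $p'$,
$$p=p'+O(1/T),\qquad \frac{e^TG_T(x)}{e^{T'}G_{T'}(x')}=e_{p'}(t_0,x_0)+O(1/T).$$
The function $\rho\varphi$ is Lipschitz and the total mass is $O(\sqrt T)$, so the errors vanish in the limit. This proves (22).

The translated trace has mass $H_\nu(t_0,x_0)$, so it suffices to prove (4) at the origin. If $u(0,0)<\varepsilon_0$, then (18) gives $|\nu|\le Cu(0,0)$. This yields the lower bound. For the upper bound, note that
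$$u(0,0)\le e^T\big(G_T*u(-T)\big)(0)=m(\sigma)\quad\text{for every }\sigma>0,$$
and use (17) with $A=4\log(2+1/|\nu|)$.

### Step 8. Existence and continuity

Given $\nu$, take $s_n\to0$ and solve the nonlinear Cauchy problem with $U_n(s_n)=\min\{V_\nu(s_n),\Gamma(s_n)\}$. By (13), for large $n$ the truncation acts only where $1-|p|^2\le s_n^{3/4}$. So
$$\|U_n(s_n)-V_\nu(s_n)\|_\rho\le C|\nu|s_n^{1/4}.$$
By (13), (16) with $A=2$, and heat kernel smoothing, $U_n$ satisfies the mass bound and the final bound in (21) on $[s_n,1/4]$, uniformly in $n$. Then (19) gives (20) for $U_n$, uniformly in $n$.

A subsequence of the $u_n$ converges to an entire solution $u$ satisfying (20) and (21). By (21), $u(t,0)\to0$ as $t\to-\infty$. Hence $u\in\mathcal E(f)$, and its trace is $\nu$.

If $\nu_n\to\nu$, the same uniform bounds show that every limit of $w_{\nu_n}$ has trace $\nu$. So $w_{\nu_n}\to w_\nu$. Conversely, suppose $w_{\nu_n}\to w_\nu$. Applying (4) at a point where $w_\nu$ is small bounds $|\nu_n|$. Compactness and injectivity then give $\nu_n\to\nu$. ∎

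## 4. Proof of Theorem 3

Constants may now depend on $f$, $v$ and the solutions considered. Let $\mathcal A=\Delta+a(y)-\Lambda$. By (10), the map $u\mapsto\hat u$ conjugates $\partial_t-\Delta-a(x-vt)$ to $\partial_t-\mathcal A$.

The operator $\mathcal A$ is self-adjoint and nonpositive on $L^2$, with kernel $\mathbb R\psi$. It has a spectral gap, because its essential spectrum is $(-\infty,-\kappa^2]$. Also $\psi\le Ce^{-\kappa|y|}$.

Besides $f$ and $f_0$ we use $f_1=f\,\mathbf 1_{\{y\notin K\}}$. The three reactions agree for $y\notin K$, and $\partial_sf_0,\partial_sf_1\le1$. For an entire solution $u$ of any of them, put
$$n_u(t)=e^{-\omega t}\sup_{y\in K}u(t,vt+y).$$
Harnack's inequality gives three facts.

- Condition (6) is equivalent to $n_{w_\nu}\in L^1(\mathbb R)$.
- If $n_u\in L^1$, then $n_u$ is bounded and tends to 0 at $-\infty$.
- If $n_u$ is bounded, then chaining the inequality $\lfloor|y|\rfloor+1$ times gives
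$$u(t,vt+y)\le Ce^{\omega t+C_0|y|}.\tag{23}$$

Here $C_0\ge|v|/2$ is independent of $u$ and $\delta$. Decreasing $\delta$ preserves (H), so we assume $\delta C_0<\kappa$.

**Lemma 6.** *If $u$ is entire for $f$ and $u(t,vt)\to0$ as $t\to-\infty$, then $n_u$ is bounded.*

*Proof.* Let $\alpha_s=C^{-1}e^{-\omega s}u(s,vs)$, with $C$ chosen by Harnack so that $u\ge\alpha_s\Psi\mathbf 1_K(y)$ at time $s+1$. For $0\le\alpha\le\alpha_s$, let $z$ be the solution with datum $\alpha\Psi\mathbf 1_K(y)$ at that time. Then $z\le u$ and $z\le\alpha\Psi$.

The function $J=\int\psi\hat z$ satisfies
$$J(s+1)=\alpha\int_K\psi^2=:3\theta\alpha,\qquad J'\ge-M\int\psi\hat zz^\delta\ge-C\alpha(\alpha e^{\omega t})^\delta.$$
Since $\omega>0$, there is $\varepsilon_1>0$ such that $J(t)\ge2\theta\alpha$ whenever $\alpha e^{\omega t}\le\varepsilon_1$. Fix $R$ with $\int_{|y|>R}\psi^2\le\theta$. Then $\int_{|y|\le R}\psi\hat z\ge\theta\alpha$ at such times. Choosing $\alpha=\min\{\alpha_s,\varepsilon_1e^{-\omega t}\}$, we get
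$$\sup_{|y|\le R}u(t,vt+y)\ge C^{-1}\min\{\alpha_se^{\omega t},\varepsilon_1\}\qquad(t\ge s+1).$$
By Harnack, the left side tends to 0 as $t\to-\infty$. Fix $t$ for which it is below $C^{-1}\varepsilon_1$. Then $\alpha_s\le\varepsilon_1e^{-\omega t}$ for all $s\le t-1$. Harnack and $u\le1$ finish the proof. ∎

**Lemma 7.** *Let $u$ be entire for one of $f,f_0,f_1$, with $n_u$ bounded, and let $g\in\{f_0,f_1\}$. There is a unique entire solution $w$ for $g$ such that $|u-w|/\Psi$ is bounded. It satisfies*
$$n_w(t)\le n_u(t)+C\int_0^\infty e^{-\kappa^2\tau}n_u(t-\tau)\,d\tau.\tag{24}$$

*Proof.* Let $w_i$ solve the equation for $g$ with $w_i(-i)=u(-i)$. Then $z=|u-w_i|$ satisfies $z_t\le\Delta z+z+Cu\mathbf 1_K(y)$. Hence
$$\hat z_t\le\Delta\hat z-\kappa^2\hat z+Cn_u\mathbf 1_K,$$
and so
$$\hat z(t)\le C\int_0^\infty e^{-\kappa^2\tau}n_u(t-\tau)\,G_\tau*\mathbf 1_K\,d\tau\le C(\kappa^2-\Delta)^{-1}\mathbf 1_K\le C\psi.$$
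The last step is the maximum principle outside $K$. A subsequential limit of the $w_i$ has the stated properties.

If $w,w'$ are two such solutions, then $\zeta=|\hat w-\hat w'|$ is bounded and satisfies $\zeta_t\le\Delta\zeta-\kappa^2\zeta$ for all $t\in\mathbb R$. Thus $\zeta=0$. ∎

### The amplitude equation

Let $w$ be entire for $g\in\{f_0,f_1\}$, with $n_w$ bounded. Let $u$ solve the equation for $f$ on a time interval, with $|u-w|\le L\Psi$. Put $W=a-1$ if $g=f_0$, and $W=a\mathbf 1_K$ if $g=f_1$. By (H),
$$f(u)-g(w)=a(u-w)+Ww+O\big(\max\{u,w\}^\delta|u-w|+w^{1+\delta}\mathbf 1_K\big).$$
Both $w$ and $u\le w+L\Psi$ obey (23). Therefore $\zeta=\hat u-\hat w$ satisfies
$$\zeta_t=\mathcal A\zeta+W\hat w+r,\qquad\|r(t)\|_2\le Ce^{\delta\omega t},\qquad|\zeta|\le L\psi.\tag{25}$$
The constant depends on $w$ and $L$, but not on the time interval.

### From a solution to a pair

Let $u$ be as in Lemma 6. Apply Lemma 7 with $g=f_1$, and call the resulting solution $w^1$. Pairing (25) with $\psi$ gives
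$$\frac d{dt}\langle\psi,\hat u-\hat w^1\rangle=\int_Ka\psi\,\hat w^1+O(e^{\delta\omega t}).$$
The bracket is bounded and the integrand is nonnegative. So $\int_{-\infty}^0\int_K\hat w^1<\infty$, and $n_{w^1}\in L^1$ by Harnack.

Now apply Lemma 7 to $w^1$ with $g=f_0$. This gives a solution $w$ with $|u-w|\le C\Psi$ and, by (24), $n_w\in L^1$. It is the unique entire solution for $f_0$ within a multiple of $\Psi$ of $u$. By Theorem 2, $w=w_\nu$ for a unique $\nu$, and (6) holds.

For $\zeta=\hat u-\hat w$, the source term in (25) lies in $L^1((-\infty,0);L^2)$. Hence $\langle\psi,\zeta(t)\rangle$ has a limit $b$ as $t\to-\infty$. By Duhamel's formula, the spectral gap and the boundedness of $\zeta$, the component orthogonal to $\psi$ has norm at most $\int_{-\infty}^t\|W\hat w+r\|_2$. This proves (7). Since $n_w\to0$, we have $\hat u\to b\psi$ in $L^2(K)$, so $b\ge0$.

### Injectivity

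Suppose $u_1,u_2$ have the same pair. Then $\zeta=|\hat u_1-\hat u_2|\le C\psi$ tends to 0 in $L^2$ as $t\to-\infty$. Since $\partial_sf\le a$, we have $\zeta_t\le\mathcal A\zeta$. So $\langle\psi,\zeta\rangle$ is nonincreasing, and $\zeta=0$.

### Surjectivity

Let $w=w_\nu$ satisfy (6), and let $b\ge0$. Let $u_i$ solve the equation for $f$ with $u_i=\min\{1,w+b\Psi\}$ at time $-i$. Put $\zeta_i=\hat u_i-\hat w$. Kato's inequality and $\mathbf 1_K\le C\psi$ give
$$\partial_t|\zeta_i|\le\mathcal A|\zeta_i|+Cn_w\psi,\qquad\text{so}\qquad|\zeta_i|\le(b+C\|n_w\|_1)\psi.$$
By (23) and dominated convergence, $\langle\psi,\zeta_i(-i)\rangle\to b$. By (25),
$$|\langle\psi,\zeta_i(t)-\zeta_i(-i)\rangle|\le C\int_{-\infty}^t\big(n_w(s)+e^{\delta\omega s}\big)ds,$$
uniformly in $i$. A subsequential limit $u$ is therefore entire, has $n_u$ bounded, and has the pair $(\nu,b)$.

The assertion for $|v|<2$ is Lemma 5(c).

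### The explicit condition

Put $\Theta(p)=|p-v/2|^2-\kappa^2$. Then
$$e^{-\omega t}H_\nu(t,vt)=\int e^{\Theta(p)t}\,d\nu(p).$$
Under (6), $w_\nu(t,vt)\to0$. So (4) gives $H_\nu(t,vt)\le Cw_\nu(t,vt)$ for very negative $t$. Integrating in $t$ yields (8).

Conversely, assume (8). In each listed case there is $\varepsilon>0$ such that $\Theta\ge\varepsilon$ holds $\nu$-a.e. on $\{|p|>1-\varepsilon\}$:

- For disjoint spheres, this follows from continuity and $\nu(\{\Theta\le0\})=0$.
- If $v=0$ and the spheres meet, then $\kappa=1$ and $\nu=0$.
- If $N=1$, then $|v|/2<1+\kappa$ because $\omega>0$. So $1$ cannot be the left endpoint of $[v/2-\kappa,v/2+\kappa]$, and $-1$ cannot be its right endpoint. Thus $\nu$ vanishes near any common point of the two spheres.

Write $\nu=\nu'+\mu$, where $\nu'$ is the restriction to $\{|p|>1-\varepsilon\}$. By (5) and (4), for $t\le0$,
$$e^{-\omega t}w_\nu(t,vt)\le C(1+|t|)e^{\varepsilon t}+C\int e^{\Theta t}\,d\mu.$$
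This is integrable by (8). ∎

## 5. Proof of Theorem 1

Let $\nu\ne0$ be carried by $(0,1]$, and put $p_0=\min\operatorname{supp}\nu$ and $p_1=\max\operatorname{supp}\nu$. We have $H_\nu(t,ct)=\int e^{tp(c(p)-c)}d\nu$, and $c(p)$ is strictly decreasing on $(0,1]$. With $c(0)=\infty$, it follows that
$$\lim_{t\to-\infty}H_\nu(t,ct)=\begin{cases}0,&c<c(p_1),\\ \infty,&c>c(p_1),\end{cases}\qquad \lim_{t\to+\infty}H_\nu(t,ct)=\begin{cases}\infty,&c<c(p_0),\\0,&c>c(p_0).\end{cases}\tag{26}$$

### Part (a)

Let $u$ be a transition front. Hypothesis (H) need not hold, so we first change the reaction. Put
$$\gamma(t,x)=\frac{au-f(x,u)}{u^{1+\delta}}\in[0,M].$$
Then $u/2$ is an entire solution for
$$\tilde f(t,x,s)=as-2^\delta\gamma s^{1+\delta}-2a(s-\tfrac12)_+.$$
This reaction satisfies (H) with $v=0$ and a larger $M$. Theorem 3 gives a measure $\nu$ with
$$|u/2-w_\nu|\le Ce^{\Lambda t}\psi(x),\qquad\nu(\{|p|\le\kappa\})=0.\tag{27}$$

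Since $u(0,-\infty)=1$, we have $\nu\ne0$. Since $u(0,+\infty)=0$, (4) gives $\nu([-1,0])=0$. Thus $\nu$ is a nonzero measure carried by $(\kappa,1]$. In particular $\kappa<1$, that is, $\Lambda<2$. Moreover $p_1>\kappa$.

Let $t\to-\infty$. By (4), (26) and (27), $u(t,ct)\to0$ if $c<c(p_1)$, while $\liminf u(t,ct)>0$ if $c>c(p_1)$. Hence $X(t)/t\to c(p_1)\in[2,c^*)$.

### Part (b)

We differentiate exponential solutions with respect to their decay rate, as is done for periodic media in [H].

For $p>\kappa$, let $\phi_p$ solve $\phi''+a\phi=(1+p^2)\phi$ with $\phi_p=e^{-px}$ to the right of $K$. As shown in [NRRZ, §4] by Sturm's theory, the inequality $1+p^2>\Lambda$ implies that $\phi_p>0$, and that $\phi_p=\alpha_pe^{-px}+\beta_pe^{px}$ to the left of $K$ with $\alpha_p>0$.

Thus $\theta_p=e^{px}\phi_p$ lies between two positive constants. The same formulas show that $\chi=-\partial_p\log\theta_p|_{p=1}$ is bounded. Put $\xi=x-2t$ and $\varepsilon=\delta/2$, and define
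$$F_A=(\xi+\chi+A)\theta_1e^{-\xi},\qquad E=\theta_{1+\varepsilon}e^{-(1+\varepsilon)\xi}.$$
Since $F_A=(A-\partial_p)(e^{(1+p^2)t}\phi_p)|_{p=1}$, it solves the linearized equation. Also $E_t-E_{xx}-aE=-\varepsilon^2E$.

Fix $A$ so large that $\chi+A\ge1$, and that $F_A>1$ and $F_{-A}+E<0$ on the line $\xi=0$. For $\xi\ge0$ set
$$\overline u=\min\{1,F_A\},\qquad\underline u=\alpha(F_{-A}+E)_+.$$
For $\xi<0$ set $\overline u=1$ and $\underline u=0$.

We have $\underline u\le C\alpha(1+\xi)e^{-\xi}$ for $\xi\ge0$. For small $\alpha$, it follows that $\underline u\le\overline u$ and $M\underline u^{1+\delta}\le\alpha\varepsilon^2E$. By (2), these are an ordered subsolution and supersolution. Solving from time $-i$ and letting $i\to\infty$ along a subsequence gives an entire solution $u$ between them.

This solution tends to 0 uniformly as $\xi\to+\infty$. It is bounded below by a positive constant on some line $\xi=\xi_0$. Apply Lemma 5(a) with $\ell=0$ from that line, and use Harnack near $K$. We find that $u$ is bounded below by a positive constant on a half-plane $\xi\le\xi_1$.

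Every limit of translates of $u$ along which $\xi\to-\infty$ is thus an entire supersolution for the reaction $\inf_xf(x,s)$, with positive infimum. Comparison with the ODE shows that it equals 1. So $u$ is a transition front with $X(t)=2t$.

### Part (c)

Now Theorem 3 applies to $f$ itself. Let $u$ be a front of global mean speed $c$, with pair $(\nu,b)$. The argument of part (a) gives $c=c(p_1)$.

Fix $p\in(\kappa,p_1)$. Choose $r\in(0,1-p^2)$ so close to $1-p^2$ that
$$c':=\frac{2p(1+p^2)}{1+p^2-r}>c.$$
This is possible because $c'\to c(p)>c$ as $r\to1-p^2$. Fix $x_0$ far to the right of $K$.

Suppose that $u(-T,x_0)\ge e^{-(1+p^2)T}$ along a sequence $T\to\infty$. Apply Lemma 5(a) with $\ell=2p$ for the time $T'=(1+p^2)T/r$. It gives
$$u(T'-T,\,x_0+2pT')\ge C^{-1}.$$
Since $2pT'/(T'-T)=c'>c$, this contradicts $X(t)/t\to c$.

By Harnack, therefore, $n_u(t)\le Ce^{(p^2-\kappa^2)t}$ for $t\le0$. Hence $b=0$. By (24), $n_{w_\nu}$ obeys the same bound, so (4) shows that $\nu$ is carried by $[p,1]$. Letting $p\uparrow p_1$ shows that $\nu$ is a multiple of $\delta_{p_1}$. By (22), time shifts produce all positive multiples. This proves uniqueness of the front.

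Finally, every entire solution with $0<u<1$ lies in $\mathcal E(f)$. If $\nu\ne0$, then $H_\nu(0,\cdot)$ is positive and convex, so it is bounded away from zero on a half-line. By (4) and (7), $u$ is then not bump-like. The pairs $(0,b)$ with $b>0$ give bump-like solutions, and these are time shifts of one another. If $\Lambda\ge2$, then (8) forces $\nu=0$. ∎

## 6. Proof of Corollary 4

Write $u=w_\nu$ with $\nu\ne0$. Let $p_0\le p_1$ be the least and greatest points of its support. By (4), $\lambda$ exists and equals $\max\{p_0,0\}$.

We first note that $w_\mu(0,0)\to1$ as $|\mu|\to\infty$. Indeed, by (4) every limit of such solutions is entire with positive infimum, hence equals 1. By (22) and (4), $u$ is therefore uniformly close to 1 where $H_\nu$ is large, and uniformly close to 0 where $H_\nu$ is small.

By (22) and injectivity, a positive multiple of $\delta_p$ with $0<p\le1$ gives a travelling wave of speed $c(p)$. Similarly, $w_{\delta_0}$ is independent of $x$ and takes values in $(0,1)$.

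If $\nu([-1,0])>0$, then $u(0,x)$ does not tend to 0 as $x\to+\infty$, so $u$ is not a front. Otherwise define $X(t)$ by $H_\nu(t,X(t))=1$. By (26), $X(t)/t$ tends to $c(p_0)$ as $t\to+\infty$ and to $c(p_1)$ as $t\to-\infty$.

The trace of $u(t+\cdot,X(t)+\cdot)$ is the probability measure
$$d\nu_t=e^{tp\,(c(p)-X(t)/t)}\,d\nu.$$
As $t\to+\infty$, this density tends to zero uniformly on the support outside any neighbourhood of $p_0$. So $\nu_t\to\delta_{p_0}$.

If $p_0=0$, Theorem 2 shows that $u(t,X(t)+\cdot)$ converges locally uniformly to a constant in $(0,1)$. Then $u$ is not a transition front.

If $p_0>0$, then $-\partial_x\log H_\nu\ge p_0$, so $u$ is a transition front with position $X$. The same concentration argument gives $\nu_t\to\delta_{p_1}$ as $t\to-\infty$. Theorem 2 yields local convergence to the two travelling waves. The uniform limits at $x=\pm\infty$ and parabolic estimates upgrade this to convergence in $C^2(\mathbb R)$.

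The formula for $c_-=c(p_1)$ follows from (4) and (26), since $H_\nu$ decreases in $x$. A global mean speed forces $p_0=p_1$, so in that case $u$ is a travelling wave. ∎
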